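\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Tiling the symmetric group by transpositions:\\ a proof without representation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_n$ be the set formed by the transpositions of $S_n$ and the identity, and suppose that the translates $T_ny$ with $y\in Y$ partition $S_n$. Fang and Xia proved that $Y$ is then $\lambda$-transitive for every partition $\lambda$ of $n$ with nonnegative content sum. Their proof rests on the representation theory of $S_n$. We give a short self-contained proof, which uses one relation between transpositions and the fact that a squared length is nonnegative. The same argument recovers the corollaries of their theorem and its analogue for the set of transpositions alone.
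\end{abstract}

\section{Introduction}\label{sec:intro}

Two subsets $X$ and $Y$ of a group $G$ form a \emph{tiling} $(X,Y)$ of $G$ if the multiplication map $X\times Y\to G$ is bijective. In that case we say that $X$ \emph{tiles} $G$. This paper concerns the subsets
\[
T_n^*:=\{(a,b)\mid 1\leq a<b\leq n\}\quad\text{and}\quad T_n:=T_n^*\cup\{\id\}
\]
of the symmetric group $S_n$. The question whether $T_n$ tiles $S_n$ goes back to Rothaus and Thompson, who used irreducible characters to find an arithmetic obstruction.

\begin{theorem}[Rothaus--Thompson~\cite{RT1966}]\label{thm:RT}
If $T_n$ tiles $S_n$, then no prime divisor of $1+n(n-1)/2$ exceeds $\sqrt n+2$.
\end{theorem}

Nomura later found a restriction on the second factor of a tiling. Call $Y\subseteq S_n$ \emph{$k$-transitive} if the number of elements of $Y$ carrying one $k$-tuple of distinct points to another is positive and does not depend on the two tuples.

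\begin{theorem}[Nomura~\cite{Nomura1985}]\label{thm:Nomura}
In a tiling $(T_n,Y)$ of $S_n$, the set $Y$ is $k$-transitive whenever $1\leq k<n/2$.
\end{theorem}

Fang and Xia~\cite{FX2025} derived both results from a single theorem, phrased in terms of a finer notion of transitivity. Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a partition of $n$, written $\lambda\vdash n$; exponents will denote repeated parts. An \emph{ordered set partition of shape $\lambda$} is a sequence $Q=(Q_1,\dots,Q_\ell)$ of disjoint subsets of $\{1,\dots,n\}$ with $|Q_i|=\lambda_i$ for all $i$.

\begin{definition}[Martin--Sagan~\cite{MS2006}]
A set $Y\subseteq S_n$ is \emph{$\lambda$-transitive} if $|\{y\in Y\mid yP=Q\}|$ has the same positive value for all ordered set partitions $P$ and $Q$ of shape $\lambda$.
\end{definition}

Taking $\lambda=(n-k,1^k)$ gives back $k$-transitivity.

\subsection{Main results}

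The \emph{Young diagram} $D(\lambda)$ has a box in row $i$ and column $j$ whenever $1\leq j\leq\lambda_i$, and the \emph{content} of this box is $j-i$. Denote the sum of the contents by
\[
c(\lambda):=\sum_{i=1}^{\ell}\sum_{j=1}^{\lambda_i}(j-i).
\]
Our purpose is to give an elementary proof of the main theorem of~\cite{FX2025}.

\begin{theorem}[{Fang--Xia~\cite[Theorem~1.4]{FX2025}}]\label{thm:main}
Let $(T_n,Y)$ be a tiling of $S_n$, and let $\lambda\vdash n$ satisfy $c(\lambda)\geq0$. Then $Y$ is $\lambda$-transitive.
\end{theorem}

The next three statements are also due to Fang and Xia, and we prove them as well. The first two sharpen Theorems~\ref{thm:RT} and~\ref{thm:Nomura}.

\begin{corollary}\label{cor:divide}
Suppose that $T_n$ tiles $S_n$. Then $1+n(n-1)/2$ divides $\lambda_1!\cdots\lambda_\ell!$ for every $\lambda\vdash n$ with $c(\lambda)\geq0$, and all its prime divisors are less than $\sqrt n+1$.
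\end{corollary}

\begin{corollary}\label{cor:half}
In a tiling $(T_n,Y)$ of $S_n$ with $n\geq3$, the set $Y$ is $k$-transitive whenever $1\leq k\leq n/2$.
\end{corollary}

\begin{theorem}\label{thm:star}
Let $(T_n^*,Y)$ be a tiling of $S_n$, and let $\lambda\vdash n$ satisfy $c(\lambda)>0$. Then $Y$ is $\lambda$-transitive, and $n(n-1)/2$ divides $\lambda_1!\cdots\lambda_\ell!$.
\end{theorem}

\subsection{More background}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{FX2025}. It decomposes $\mathbb{C}S_n$ into simple ideals indexed by the Specht modules, and then quotes three results:
\begin{enumerate}[{\rm(i)}]
\item Young's rule for the constituents of the permutation module $M^\lambda$;
\item Frobenius' formula, by which the sum of all transpositions acts on the Specht module $S^\mu$ as the scalar $c(\mu)$;
\item the monotonicity of $c$ in the dominance order~\cite[Lemma~10]{DS1981}.
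\end{enumerate}
We use neither the decomposition nor any of (i)--(iii). Their place is taken by one inequality, Lemma~\ref{lem:content}. This inequality is also a consequence of (i)--(iii); what we contribute is the observation that it has a direct proof of a few lines, and that nothing more is needed for the theorem.

The ingredients have classical relatives. A set $Y$ such that $(T_n,Y)$ is a tiling is a perfect code in the Cayley graph of $S_n$ with connection set $T_n^*$. It is a standard principle that a perfect code meets the cells of an equitable partition proportionally unless the quotient matrix has eigenvalue $-1$; see Etienne~\cite{Etienne1987} and~\cite[Section~2]{BCZ2026}. Subsection~\ref{subsec:proof} carries out an instance of this principle. Lemma~\ref{lem:row} is a form of the familiar bound on the least eigenvalue of a graph by means of cliques, which is applied to Johnson graphs (the case $\ell=2$) in~\cite[Section~3]{CEG2019}. The vector $u$ in that lemma is the row analogue of the expression in the simplest Garnir relation~\cite[\S2.6]{Sagan2001}. The grouping of transpositions in Lemma~\ref{lem:content} is the one that defines the Jucys--Murphy elements~\cite{Jucys1974,Murphy1981}. Under Schur--Weyl duality, the resulting sum of squares corresponds to the usual expression for the Casimir element of $\mathfrak{gl}_\ell$ by raising and lowering operators. The proofs below rely on none of these results.

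\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:main} is proved in Subsections~\ref{subsec:lemmas} and~\ref{subsec:proof}, and the other three statements in Subsection~\ref{subsec:other}. Section~\ref{sec:discussion} comments on the scope of the argument.

\section{The real group algebra}\label{sec:prelim}

Permutations are composed from right to left. Give the group algebra $\R S_n$ the inner product for which $S_n$ is an orthonormal basis. Left multiplication by an element of $S_n$ permutes this basis, and so preserves the inner product.

For $A\subseteq S_n$, put $\overline{A}:=\sum_{g\in A}g$. Then a tiling $(X,Y)$ of $S_n$ satisfies $\overline{X}\,\overline{Y}=\overline{S_n}$, and every subset $A$ satisfies $\overline{A}\,\overline{S_n}=|A|\,\overline{S_n}$. The elements $\overline{T_n^*}$ and $\overline{T_n}=\id+\overline{T_n^*}$ are central, because conjugation permutes the transpositions.

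The \emph{stabilizer} of an ordered set partition $Q$ of shape $\lambda$ is the group of permutations mapping each $Q_i$ to itself. Its order is $\lambda_1!\cdots\lambda_\ell!$.

\section{Positivity and $\lambda$-transitivity}\label{sec:proofs}

\subsection{Technical lemmas}\label{subsec:lemmas}

We first estimate the joint effect of the transpositions between one point and one set.

\begin{lemma}\label{lem:row}
Let $B\subseteq\{1,\dots,n\}$, and let $a$ be a point outside $B$. Suppose that $v\in\R S_n$ satisfies $(b,b')v=v$ for all distinct $b,b'\in B$, and put $u:=v+\sum_{b\in B}(a,b)v$. Then
\[
\sum_{b\in B}\langle(a,b)v,v\rangle=\frac{\|u\|^2}{|B|+1}-\|v\|^2\geq-\|v\|^2.
\]
\end{lemma}

\begin{proof}
For $b\in B$, the transposition $(a,b)$ swaps the summands $v$ and $(a,b)v$ of $u$. It fixes every other summand, since
\[
(a,b)(a,b')v=(a,b')(b,b')v=(a,b')v\quad\text{for }b'\in B\setminus\{b\}.
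\]
Hence $(a,b)u=u$, and so $\langle u,(a,b)v\rangle=\langle u,v\rangle$. Adding over the summands of $u$ gives $\|u\|^2=(|B|+1)\langle u,v\rangle$, which is the stated equality.
\end{proof}

The contents now appear one box at a time.

\begin{lemma}\label{lem:content}
Let $H$ be the stabilizer of an ordered set partition $Q$ of shape $\lambda$, and let $v\in\R S_n$ satisfy $hv=v$ for all $h\in H$. Then
\[
\langle\overline{T_n^*}\,v,v\rangle\geq c(\lambda)\|v\|^2.
\]
\end{lemma}

\begin{proof}
Write the points of $Q_i$ in row $i$ of $D(\lambda)$, and order all the points by reading the rows from left to right, starting at the top. Then
\[
\langle\overline{T_n^*}\,v,v\rangle=\sum_a\ \sum_{b\text{ before }a}\langle(a,b)v,v\rangle.
\]
Let $a$ lie in row $i$ and column $j$. Each of the $j-1$ points $b$ to its left contributes $\|v\|^2$ to the inner sum, as $(a,b)\in H$. Each of the $i-1$ rows above it contributes at least $-\|v\|^2$, by Lemma~\ref{lem:row}. Thus the inner sum is at least $(j-i)\|v\|^2$, and summing over $a$ proves the lemma.
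\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

Let $P$ and $Q$ be ordered set partitions of shape $\lambda$, and let $H$ be the stabilizer of $Q$. The permutations sending $P$ to $Q$ form a coset $Hg$. Put
\begin{equation}\label{eq:v}
w:=|T_n|\,\overline{Y}-\overline{S_n}\quad\text{and}\quad v:=\overline{H}\,w.
\end{equation}
Since $(T_n,Y)$ is a tiling, $\overline{T_n}\,w=0$, and since $\overline{T_n}$ is central, $\overline{T_n}\,v=0$. Moreover, $hv=v$ for all $h\in H$, so Lemma~\ref{lem:content} gives
\begin{equation}\label{eq:key}
0=\langle\overline{T_n}\,v,v\rangle\geq\big(1+c(\lambda)\big)\|v\|^2.
\end{equation}
As $c(\lambda)\geq0$, this forces $v=0$. The coefficient of $g$ in $v$ is $|T_n|\,|Y\cap Hg|-|H|$. Therefore
\begin{equation}\label{eq:count}
|\{y\in Y\mid yP=Q\}|=|Y\cap Hg|=\frac{\lambda_1!\cdots\lambda_\ell!}{|T_n|},
\end{equation}
which is positive and independent of $P$ and $Q$.\qed

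\subsection{Other results}\label{subsec:other}

\begin{proof}[Proof of Corollary~\ref{cor:divide}]
The divisibility follows from~\eqref{eq:count}, as $|T_n|=1+n(n-1)/2$. Let $p\geq\sqrt n+1$ be a prime, and obtain $D(\lambda)$ by filling $n$ boxes of a square of side $p-1$ row by row. Every row but the last is full, so each box below the diagonal has its mirror image in $D(\lambda)$. Mirror images have opposite contents, whence $c(\lambda)\geq0$. Since $p$ does not divide $\lambda_1!\cdots\lambda_\ell!$, it does not divide $|T_n|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:half}]
The partition $\lambda=(n-k,1^k)$ has $c(\lambda)=n(n-2k-1)/2$, so Theorem~\ref{thm:main} applies when $k<n/2$. Let $n=2k$, so that $k\geq2$ and $c(\lambda)=-k$. Take $Q$, $H$, $w$ and $v$ as in Subsection~\ref{subsec:proof}. We show that~\eqref{eq:key} is an equality.

In the proof of Lemma~\ref{lem:content}, Lemma~\ref{lem:row} is applied to a point $a$ and a row $B$ above it. Here $\{a\}$ is a part of $Q$. Merging it with $B$ and sorting the parts by size gives an ordered set partition of shape $(k+1,1^{k-1})$ or $(k,2,1^{k-2})$; let $K$ be its stabilizer. These shapes have content sums $k$ and $0$, so $\overline{K}\,w=0$ by Subsection~\ref{subsec:proof}. Now $H$ is the stabilizer of $a$ in $K$, with left coset representatives $\id$ and $(a,b)$ for $b\in B$. Hence the vector $u$ of Lemma~\ref{lem:row} equals $\overline{K}\,w=0$.

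Every estimate leading to~\eqref{eq:key} is therefore exact, and $0=(1-k)\|v\|^2$. Thus $v=0$, and~\eqref{eq:count} follows as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Repeat Subsection~\ref{subsec:proof} with $T_n^*$ in place of $T_n$. Then~\eqref{eq:key} becomes $0\geq c(\lambda)\|v\|^2$, which gives $v=0$ because $c(\lambda)>0$. Hence~\eqref{eq:count} holds with denominator $|T_n^*|=n(n-1)/2$, and both assertions follow.
\end{proof}

\section{Discussion}\label{sec:discussion}

The constant in Lemma~\ref{lem:content} is the best possible. Indeed, by (i) and (ii), a copy of $S^\lambda$ in $\R S_n$ contains a nonzero vector fixed by $H$, and this vector attains equality. The strict inequality in Theorem~\ref{thm:star} cannot be relaxed for all $n$ either. For $Y=\{\id,(1,2)\}$, the pair $(T_3^*,Y)$ is a tiling of $S_3$, and the partition $(2,1)$ has content sum $0$, but no element of $Y$ moves the point $3$.

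Fang and Xia conjecture that for $n\geq4$ there is no tiling of $S_n$ by $T_n$ or by $T_n^*$~\cite[Conjecture~4.1]{FX2025}. Somlai, Xia and Zhou~\cite{SXZ2026} have since shown that $T_n^*$ is the only nonidentity conjugacy class that could tile $S_n$. The present argument simplifies the proofs of the known necessary conditions stated above, but it excludes no further value of $n$.

\end{document}
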